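\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,euscript}
\usepackage[top=30truemm,bottom=30truemm,left=32truemm,right=32truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrC}{\EuScript{C}}
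\newcommand{\scrE}{\EuScript{E}}
\newcommand{\scrK}{\EuScript{K}}
\newcommand{\scrQ}{\EuScript{Q}}
\newcommand{\scrS}{\EuScript{S}}
\newcommand{\scrT}{\EuScript{T}}
\newcommand{\scrW}{\EuScript{W}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\res}{\mathbf{res}}
\newcommand{\suits}{\{\spadesuit,\clubsuit,\heartsuit,\diamondsuit\}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Windows for the simple $9$-fold flop via $\Gr(3,6)$]{Windows for the simple $9$-fold flop of Grassmannian type: a short proof via $\Gr(3,6)$}
\author{Claude}
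\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local simple flop of type $A_4^G$ relates the total spaces of two rank three bundles, one over $\Gr(3,5)$ and one over $\Gr(2,5)$. Donovan, Hara, Kapustka and Rampazzo found four window categories for it, each giving a derived equivalence compatible with the flopping contractions. We give a short proof of their theorem, for all four windows. The two sides of the flop glue to a non-separated scheme whose cohomology is governed by $\Gr(3,6)$. One application of Bott's theorem there, together with Serre duality, carries all the required vanishings from the easy side of the flop to the hard side.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_+ \xrightarrow{f_+} Z \xleftarrow{f_-} X_-$ be a flop of smooth varieties. A conjecture going back to Bondal and Orlov \cite{BO} predicts that the bounded derived categories $\mcD(X_+)$ and $\mcD(X_-)$ are equivalent, and one may ask further that the equivalence intertwine $R(f_+)_*$ and $R(f_-)_*$. For threefolds this is due to Bridgeland \cite{Bri} and Van den Bergh \cite{VdB1}. In higher dimensions the basic test cases are the \emph{simple flops} studied by Kanemitsu \cite{Kan}, which are resolved by a single smooth blow-up on each side.

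\subsection{The flop of type $A_4^G$}\label{sect:flop}
Put $V=\C^5$, and consider the ninefolds
\[
X_+ \coloneqq \Tot_{\Gr(3,V)}(\mcU_3^\vee(-2)), \qquad
X_- \coloneqq \Tot_{\Gr(2,V)}(\mcQ_3(-2)),
\]
with bundle projections $\pi_\pm$ and zero-sections $\G_\pm$. Blowing up either zero-section gives the total space of $\mcO(-1,-1)$ over $\Fl(2,3;V)$. The resulting birational map $X_+\dashrightarrow X_-$ is the local simple flop of type $A_4^G$. Its contractions are $f_\pm\colon X_\pm\to\Spec R$, where $R=H^0(\mcO_{X_+})=H^0(\mcO_{X_-})$. The purpose of this paper is to give a short proof of the following theorem of Donovan, Hara, Kapustka and Rampazzo \cite[Theorem~1.2]{DHKR}.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:main}
There is an $R$-linear exact equivalence $\Phi\colon\mcD(X_+)\to\mcD(X_-)$ such that $R(f_+)_*\simeq R(f_-)_*\circ\Phi$ as functors.
\end{thm}

We prove it in the precise form of \cite[Theorem~6.4 and Corollary~6.5]{DHKR}. That is, we recover all four window categories, with their tilting bundles, equivalences and noncommutative crepant resolutions.

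The first derived equivalence for this flop is due to Morimura \cite{Mor}, who mutated semiorthogonal decompositions on the common blow-up, following the treatment of the associated Calabi--Yau threefolds in \cite{KR}. Rampazzo and Zhang \cite{RZ} have recently extended the mutation method to arbitrary simple K-equivalences of this type. The proof in \cite{DHKR} instead embeds $X_\pm$ in a stack $[W/\GL(3)]$ and exhibits bundles on it that restrict to tilting bundles on both sides. Most of the work there goes into the vanishing of self-extensions over $X_-$, where these bundles are not pulled back from the Grassmannian.

\subsection{Strategy}
We keep the bundles $\scrT$ of \cite{DHKR}, but we never compute cohomology on $X_-$ directly. Consider instead the union
\[ Y\coloneqq X_+\cup X_-\subset [W/\GL(3)]. \]
The complement of $X_-$ in $Y$ is $\G_+$. So for $\scrE=\scrT^\vee\otimes\scrT$ there is an exact sequence
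\[ H^i(Y,\scrE)\longrightarrow H^i(X_-,\scrE)\longrightarrow H^{i+1}_{\G_+}(X_+,\scrE), \]
and only $1\le i\le 6$ is relevant. The right-hand term vanishes by Serre duality once $\scrT$ has no higher self-extensions on $X_+$, which is a check of four cases. For the left-hand term, note that $Y$ is a quotient of the space of $6\times 3$ matrices of rank three, which is the frame bundle of the universal subbundle over $\Gr(3,6)$. This term therefore vanishes by Bott's theorem on $\Gr(3,6)$. Finally, generation on both sides follows from Kuznetsov's exceptional collection on $\Gr(2,5)$.

Several ingredients come from earlier work. The presentation of $X_\pm$ as GIT quotients is from \cite{KR,FKMR}. The Grassmannian $\Gr(3,6)$ is the \emph{drum} of $\Fl(2,3;5)$ in the sense of \cite{ORSW}, and Barban and Franceschini \cite{BF} constructed such birational maps from $\C^*$-actions on cones over drums. Comparing cohomology on open substacks through local cohomology is the basic technique of \cite{Tel,HL}, and the passage from matching tilting bundles to windows and equivalences is as in \cite{Seg11,Seg16}. Our generation argument was suggested by \cite[Remark~5.28]{DHKR}, where the collection on $\Gr(2,5)$ appears on restricting to $\G_-$. What is new, as far as we know, is the use of $Y$ and $\Gr(3,6)$ to carry the vanishing across the flop. No result of \cite{DHKR} is used in the proofs.

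\subsection*{Structure of the paper}
\S\ref{sect:prelim} states the standard results that we quote, and \S\ref{sect:geometry} describes $X_\pm$ and $Y$. The heart of the proof is \S\ref{sect:tilting}. The windows and equivalences are deduced in \S\ref{sect:conclusions}, and \S\ref{sect:comparison} compares the argument with earlier ones.

\begin{NaC}
The base field is $\C$.
\begin{itemize}
\item $\mcD(-)$ is the bounded derived category of coherent sheaves, or of finitely generated right modules, and $\thick(x)$ is the thick subcategory generated by $x$.
\item $\mcU_r$ and $\mcQ_r$ are the universal subbundle and quotient bundle of rank $r$ on a Grassmannian of subspaces. There $\mcO(1)$ is the Pl\"ucker line bundle.
\item A \emph{dominant weight} is a nonincreasing sequence of integers $\lambda$, and $\bS^\lambda$ is its Schur functor, so that $\bS^{(m,0,0)}=\Sym^m$.
\item Twists are applied last. For example, $\Sym^2\mcF^\vee(a)$ means $(\Sym^2(\mcF^\vee))\otimes\mcO(a)$.
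\end{itemize}
\end{NaC}

\section{Tilting bundles and Grassmannians}\label{sect:prelim}

\subsection{NCCRs and tilting bundles}

\begin{defi}
A vector bundle $\scrT$ on a smooth variety $X$ is \emph{pretilting} if $\Ext^{>0}_X(\scrT,\scrT)=0$, and \emph{tilting} if moreover $\thick(\scrT)=\mcD(X)$.
\end{defi}

A \emph{noncommutative crepant resolution} (NCCR) of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\ne0$ reflexive, that has finite global dimension and is a maximal Cohen--Macaulay $R$-module \cite{VdB2}. The next standard fact is needed only for the statements about algebras in Corollary~\ref{cor:main}.

\begin{prop}[{\cite[Theorem~7.6]{HV}, \cite[Theorem~1.5]{IW}}]\label{prop:NCCR}
Let $X\to\Spec R$ be a projective crepant resolution of a normal Gorenstein affine variety, and let $\scrT$ be a tilting bundle on $X$. Then $\Lambda=\End_X(\scrT)$ is an NCCR of $R$, and $\RHom_X(\scrT,-)\colon\mcD(X)\to\mcD(\Lambda)$ is an equivalence.
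\end{prop}

\subsection{Bott's theorem and Kuznetsov's collection}

\begin{thm}[{Bott, see \cite[Corollary~4.1.9]{Wey}}]\label{thm:Bott}
Let $N$ be a vector space of dimension $n>3$, and let $\lambda\in\Z^3$ be dominant. Put $\rho=(n-1,\dots,1,0)$ and $\gamma=(\lambda,0,\dots,0)+\rho$. If $\gamma$ has a repeated entry, then $\bS^\lambda\mcU_3^\vee$ has no cohomology on $\Gr(3,N)$. Otherwise its only nonzero cohomology group is the $\GL(N)$-module $\bS^{\bar\gamma-\rho}N^\vee$, where $\bar\gamma$ is the decreasing rearrangement of $\gamma$. It lies in degree $\#\{i<j\mid\gamma_i<\gamma_j\}$.
\end{thm}

\begin{thm}[{\cite[Theorem~4.1]{Kuz}}]\label{thm:Kuz}
The bundles $\mcO(a)$ and $\mcU_2^\vee(a)$ with $0\le a\le4$ generate $\mcD(\Gr(2,5))$ as a triangulated category.
\end{thm}

\begin{lem}\label{lem:generators}
Let $\pi\colon X\to\Gr(2,5)$ be the total space of a vector bundle, let $\mcF$ be $\mcU_2$ or $\mcU_2^\vee$, and let $I$ be a set of five consecutive integers. Then any thick subcategory of $\mcD(X)$ containing $\pi^*\mcO(a)$ and $\pi^*\mcF(a)$ for all $a\in I$ equals $\mcD(X)$.
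\end{lem}

\begin{proof}
By Theorem~\ref{thm:Kuz}, twisted and if necessary dualized, the subcategory contains every power of the ample line bundle $\pi^*\mcO(1)$. Any coherent sheaf has a left resolution by finite sums of these powers. Since $X$ is smooth, the sheaf is a direct summand in $\mcD(X)$ of a sufficiently long stupid truncation of this resolution.
\end{proof}

\section{Geometry of the flop}\label{sect:geometry}

\subsection{GIT construction}
Let $S=\C^3$ and $G=\GL(S)$, acting trivially on $V$. We write the representation used in \cite{KR,DHKR} as
\[ W\coloneqq\Hom(S,\hV),\qquad\text{where}\quad \hV\coloneqq V\oplus(\det S)^{\otimes2}. \]
Its points are pairs $(B,\omega)$ with $B\colon S\to V$ and $\omega\colon S\to(\det S)^{\otimes2}$. The two semistable loci of \cite{KR,DHKR} are the open sets
\[
W_+\coloneqq\{B\text{ is injective}\},\qquad
W_-\coloneqq\{(B,\omega)\text{ is injective and }\omega\ne0\}.
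\]
Let $\mcX\coloneqq[W/G]$, and let $\scrS$ be the rank three bundle on $\mcX$ associated with $S$. On $\mcX$ and all of its open substacks we put $\mcO(1)\coloneqq\det\scrS^\vee$.

\begin{lem}\label{lem:GIT}
There are isomorphisms $[W_\pm/G]\simeq X_\pm$ with the following properties.
\begin{enumerate}
\item The birational map $X_+\dashrightarrow X_-$ induced by the inclusions in $\mcX$ is the flop.
\item We have $\scrS|_{X_+}=\pi_+^*\mcU_3$. Put $\scrK_+\coloneqq\pi_+^*\mcQ_2$ and $\scrK_-\coloneqq\pi_-^*\mcU_2$. Then there are exact sequences
\begin{equation}\label{eq:taut}
\begin{aligned}
&0\to\scrS\to V\otimes\mcO\to\scrK_+\to0&&\text{on }X_+,\\
&0\to\scrK_-\to\scrS\to\mcO(-2)\to0&&\text{on }X_-.
\end{aligned}
\end{equation}
In particular $\det\scrK_\pm\simeq\mcO(1)$, and so $\scrK_\pm\simeq\scrK_\pm^\vee(1)$.
\item For every vector bundle $\scrE$ on $\mcX$, the restriction $H^0(\mcX,\scrE)\to H^0(X_\pm,\scrE)$ is bijective. In particular $R=H^0(\mcX,\mcO)$.
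\end{enumerate}
\end{lem}

\begin{proof}
A map from a scheme to $\mcX$ is a rank three bundle $\scrS$ with homomorphisms $B\colon\scrS\to V\otimes\mcO$ and $\omega\colon\scrS\to(\det\scrS)^{\otimes2}$. It lands in $[W_+/G]$ exactly when $B$ is the inclusion of a subbundle. Such data are the same as a map to $X_+$.

It lands in $[W_-/G]$ exactly when $\omega$ is surjective and $B$ embeds $\scrK\coloneqq\ker\omega$ as a subbundle. Taking determinants in $0\to\scrK\to\scrS\to(\det\scrS)^{\otimes2}\to0$ then identifies $\det\scrS$ with $\det\scrK^\vee$. Hence $B$ induces
\[ \tau\colon(\det\scrK^\vee)^{\otimes2}\simeq\scrS/\scrK\longrightarrow(V\otimes\mcO)/\scrK, \]
and $(\scrK,\tau)$ is a map to $X_-$. Conversely, given $(\scrK,\tau)$, let $\scrS$ be the fibre product of $V\otimes\mcO$ and $(\det\scrK^\vee)^{\otimes2}$ over $(V\otimes\mcO)/\scrK$. It is an extension of $(\det\scrK^\vee)^{\otimes2}$ by $\scrK$, so $\det\scrS=\det\scrK^\vee$, and its two projections define $B$ and $\omega$. These constructions are mutually inverse. This gives the isomorphisms, and also (2).

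On the overlap, the data amount to a flag $\scrK\subset\scrS\subset V\otimes\mcO$ and an isomorphism $\scrS/\scrK\to(\det\scrS)^{\otimes2}$. The latter is a nowhere vanishing section of $\det\scrK\otimes\det\scrS=\mcO(-1,-1)$. Its images under the two blow-downs are $\omega$ and $\tau$, which proves (1). Finally, $W\setminus W_\pm$ has codimension three in $W$, which proves (3).
\end{proof}

Note that on $X_-$ our $\mcO(1)$ is the pullback of the \emph{inverse} of the Pl\"ucker line bundle. This sign is opposite to the one in \cite{DHKR}, and lets us treat both sides at once.

\subsection{The union of the two sides}
The union $W^\circ\coloneqq W_+\cup W_-$ is the set of all injective maps $S\to\hV$. Put
\[ Y\coloneqq[W^\circ/G]=X_+\cup X_-. \]
This is a smooth non-separated scheme. The closed subset $Y\setminus X_-$ is given by $\omega=0$, so it is the zero-section $\G_+$ of the open subscheme $X_+$. By excision, every vector bundle $\scrE$ on $Y$ therefore has a long exact sequence
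\begin{equation}\label{eq:local}
\cdots\to H^i_{\G_+}(X_+,\scrE)\to H^i(Y,\scrE)\to H^i(X_-,\scrE)\to H^{i+1}_{\G_+}(X_+,\scrE)\to\cdots.
\end{equation}

\section{Construction of tilting bundles}\label{sect:tilting}

\subsection{The vector bundles}
The following are the bundles of \cite[Definition~6.1]{DHKR}.

\begin{defi}\label{def:T}
On $\mcX$, put
\[ \scrT^0\coloneqq\bigoplus_{a=-1}^{2}\mcO(a)\ \oplus\ \bigoplus_{a=-1}^{1}\scrS^\vee(a)\ \oplus\ \bigoplus_{a=1}^{2}\scrS(a), \]
and define
\[
\scrT^\spadesuit\coloneqq\scrT^0\oplus\mcO(3),\quad
\scrT^\heartsuit\coloneqq\scrT^0\oplus\Sym^2\scrS^\vee(-1),\quad
\scrT^\clubsuit\coloneqq(\scrT^\spadesuit)^\vee,\quad
\scrT^\diamondsuit\coloneqq(\scrT^\heartsuit)^\vee.
\]
Write $\scrT^\star_\pm$ for the restriction of $\scrT^\star$ to $X_\pm$.
\end{defi}

For $\star\in\{\spadesuit,\heartsuit\}$ we thus have $\scrT^\star=\bigoplus_{\chi\in\scrC^\star}\bS^\chi\scrS^\vee$, where $\scrC^\star$ consists of
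\begin{gather*}
(-1,-1,-1),\ (0,0,0),\ (1,1,1),\ (2,2,2),\\
(0,-1,-1),\ (1,0,0),\ (2,1,1),\qquad (1,1,0),\ (2,2,1),
\end{gather*}
and one more weight, namely $(3,3,3)$ for $\spadesuit$ and $(1,-1,-1)$ for $\heartsuit$. A reader interested only in Theorem~\ref{thm:main} may take $\star=\spadesuit$ throughout.

\subsection{Cohomology over $X_+$}

\begin{prop}\label{prop:plus}
The bundles $\scrT_+^\spadesuit$ and $\scrT_+^\heartsuit$ are pretilting.
\end{prop}

\begin{proof}
Write $\mcU=\mcU_3$. On $\Gr(3,5)$, Theorem~\ref{thm:Bott} applies with $\gamma=(\lambda_1+4,\lambda_2+3,\lambda_3+2,1,0)$. So $\bS^\lambda\mcU^\vee$ has no higher cohomology in each of the cases
\[ \text{(a) }\lambda_3\ge-2,\qquad\text{(b) }\lambda_2\in\{-3,-2\},\qquad\text{(c) }\lambda_1\in\{-4,-3\}. \]
Since $(\pi_+)_*\mcO=\bigoplus_{l\ge0}\Sym^l(\mcU(2))$, it suffices to check that one of these holds for each irreducible summand $\bS^\lambda\mcU^\vee$ of
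\[ \mcF\coloneqq(\bS^\alpha\mcU^\vee)^\vee\otimes\bS^\beta\mcU^\vee\otimes\Sym^l(\mcU(2)),\qquad\alpha,\beta\in\scrC^\star,\quad l\ge0. \]
As Schur powers of $\mcU^\vee$, the three factors have highest weights with last entries $-\alpha_1$, $\beta_3$ and $l$. Hence $\lambda_3\ge-\alpha_1+\beta_3+l$. As $\alpha_1\le3$ and $\beta_3\ge-1$, case (a) applies except in the four situations below. In the table we use $\mcU(1)\simeq\wedge^2\mcU^\vee$, and the fact that $\alpha_1=3$ forces $\star=\spadesuit$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ll}
(\alpha_1,\beta_3,l)&\mcF&\\ \hline
(2,-1,0)&\wedge^j\mcU^\vee\otimes\Sym^m\mcU^\vee(-3)&0\le j,m\le2\\
(3,0,0)&\wedge^j\mcU^\vee(-3)&0\le j\le2\\
(3,-1,1)&\wedge^2\mcU^\vee\otimes\Sym^m\mcU^\vee(-3)&0\le m\le1\\
(3,-1,0)&\Sym^m\mcU^\vee(-4)&0\le m\le1
\end{array}
\]
By Pieri's rule, every Young diagram occurring in $\wedge^j\otimes\Sym^m$ has at most one box in its second row. So (b) covers the first three lines, and (c) covers the last.
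\end{proof}

\subsection{Cohomology over $X_-$}\label{sect:minus}
We control the two terms adjacent to $H^i(X_-,\scrE)$ in \eqref{eq:local}, starting with the local cohomology.

\begin{lem}\label{lem:transfer}
Let $\scrE$ be a finite direct sum of bundles $\bS^\mu\scrS^\vee$ such that $H^{>0}(X_+,\scrE^\vee)=0$. Then $H^i(X_-,\scrE)\simeq H^i(Y,\scrE)$ for $i\le6$, and $H^i(X_-,\scrE)=0$ for $i>6$.
\end{lem}

\begin{proof}
The second claim holds because $\pi_-$ is an affine morphism to a sixfold.

For the first, write $\scrE|_{X_+}=\pi_+^*\mcF$ and $\mcN=\mcU_3^\vee(-2)$. The local cohomology of the structure sheaf of a three-dimensional vector space $N$ at the origin is $\det N\otimes\Sym^\bullet N$, placed in degree $3$. Apply this to the fibres of $X_+=\Tot(\mcN)$. Since $\det\mcN\simeq\mcO(-5)$ is the canonical bundle of $\Gr(3,5)$, Serre duality gives
\begin{align*}
H^j_{\G_+}(X_+,\scrE)&\simeq\bigoplus_{l\ge0}H^{j-3}(\Gr(3,5),\mcF\otimes\det\mcN\otimes\Sym^l\mcN)\\
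&\simeq\bigoplus_{l\ge0}H^{9-j}(\Gr(3,5),\mcF^\vee\otimes\Sym^l\mcN^\vee)^\vee.
\end{align*}
The groups being dualized are the graded pieces of $H^{9-j}(X_+,\scrE^\vee)$, so they vanish for $j\le8$. Now use \eqref{eq:local}.
\end{proof}

\begin{lem}\label{lem:Y}
Let $\mu\in\Z^3$ be dominant, and suppose that $H^i(Y,\bS^\mu\scrS^\vee)\ne0$ for some $0<i<9$.
\begin{enumerate}
\item We have $\mu_1-\mu_2\ge3$ or $\mu_2-\mu_3\ge3$.
\item If $\mu_1-\mu_3=3$, then $\mu=(1,1,-2)$ or $\mu=(2,-1,-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Sending an injective map to its image makes $W^\circ$ the frame bundle of $\mcU_3$ over $\Gr(3,\hV)\simeq\Gr(3,6)$. The Peter--Weyl decomposition along its fibres gives
\begin{equation}\label{eq:PW}
H^i(W^\circ,\mcO)\simeq\bigoplus_{\lambda\in\Z^3\text{ dominant}}\bS^\lambda S\otimes H^i(\Gr(3,\hV),\bS^\lambda\mcU_3^\vee).
\end{equation}
This is equivariant for $\GL(S)\times\GL(\hV)$, and hence for $G$, which acts through both factors. Since $G$ is reductive,
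\[ H^i(Y,\bS^\mu\scrS^\vee)=\Hom_G(\bS^\mu S,H^i(W^\circ,\mcO)). \]
So $\bS^\mu S$ occurs in the summand of \eqref{eq:PW} indexed by some $\lambda$. The subgroup $\SL(S)$ acts trivially on $\hV$, and therefore $\mu-\lambda\in\Z\cdot(1,1,1)$.

By Theorem~\ref{thm:Bott}, the entries of $\gamma=(\lambda_1+5,\lambda_2+4,\lambda_3+3,2,1,0)$ are distinct, and $i$ is three times the number of negative entries. As $0<i<9$, either
\[
i=3,\quad\lambda_2\ge-1,\quad\lambda_3\le-4,
\qquad\text{or}\qquad
i=6,\quad\lambda_1\ge-2,\quad\lambda_2\le-5.
\]
This proves (1). If $\lambda_1-\lambda_3=3$, these inequalities force $\lambda=(-1,-1,-4)$ or $\lambda=(-2,-5,-5)$ respectively. Then $\bar\gamma-\rho$ is $(-1,\dots,-1)$ or $(-2,\dots,-2)$, so the cohomology group is $\det\hV$ or $(\det\hV)^{\otimes2}$. As a $G$-module, $\det\hV\simeq(\det S)^{\otimes2}$. Hence $\mu=\lambda+(2,2,2)$ or $\mu=\lambda+(4,4,4)$ respectively, which proves (2).
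\end{proof}

\begin{prop}\label{prop:minus}
The bundles $\scrT_-^\spadesuit$ and $\scrT_-^\heartsuit$ are pretilting.
\end{prop}

\begin{proof}
The bundle $\scrE=(\scrT^\star)^\vee\otimes\scrT^\star$ is self-dual, so Lemma~\ref{lem:transfer} applies to it by Proposition~\ref{prop:plus}. It remains to show that $H^i(Y,\bS^\mu\scrS^\vee)=0$ for $1\le i\le6$ whenever $\bS^\mu$ occurs in $(\bS^\alpha)^\vee\otimes\bS^\beta$ with $\alpha,\beta\in\scrC^\star$. For such $\mu$ we have
\[ \mu_1-\mu_3\le(\alpha_1-\alpha_3)+(\beta_1-\beta_3). \]
Every $\chi\in\scrC^\star$ satisfies $\chi_1-\chi_3\le1$, except for $\sigma\coloneqq(1,-1,-1)\in\scrC^\heartsuit$. If neither $\alpha$ nor $\beta$ is $\sigma$, then $\mu_1-\mu_3\le2$, and Lemma~\ref{lem:Y}(1) gives the vanishing. This settles $\star=\spadesuit$.

If exactly one of them is $\sigma$, then $\mu_1-\mu_3\le3$. Also $\mu_1+\mu_2+\mu_3\ne0$, because $\sigma$ is the only weight in $\scrC^\heartsuit$ whose entries sum to $-1$. So Lemma~\ref{lem:Y}(1) and (2) give the vanishing. If $\alpha=\beta=\sigma$, then $\mu$ is $(0,0,0)$, $(1,0,-1)$ or $(2,0,-2)$, and Lemma~\ref{lem:Y}(1) applies again.
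\end{proof}

\subsection{Generation}

\begin{thm}\label{thm:tilting}
For every $\star\in\suits$, both $\scrT^\star_+$ and $\scrT^\star_-$ are tilting bundles.
\end{thm}

\begin{proof}
Dualizing is an anti-autoequivalence of $\mcD(X_\pm)$, so we may assume $\star\in\{\spadesuit,\heartsuit\}$. Fix a side, and write $\scrK=\scrK_\pm$ and $\scrA=\thick(\scrT^\star_\pm)$. By Propositions~\ref{prop:plus} and~\ref{prop:minus}, we only need $\scrA=\mcD(X_\pm)$. The isomorphism $\Gr(3,V)\simeq\Gr(2,V^\vee)$ identifies $\mcQ_2$ with $\mcU_2^\vee$, so Lemma~\ref{lem:generators} applies on both sides. It is thus enough to show that $\scrA$ contains one of the collections
\[
\text{(I)}\quad\{\mcO(a),\scrK^\vee(a)\}_{-1\le a\le3},\qquad\qquad
\text{(II)}\quad\{\mcO(a),\scrK(a)\}_{-2\le a\le2}.
\]

Twisting \eqref{eq:taut} by $\mcO(1)$ and $\mcO(2)$ shows that $\scrA$ contains $\scrK(1)\simeq\scrK^\vee(2)$ and $\scrK(2)\simeq\scrK^\vee(3)$. Next take $a=-1,0,1$ in the dual sequences
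\begin{equation}\label{eq:dual}
\begin{aligned}
&0\to\scrK^\vee(a)\to V^\vee\otimes\mcO(a)\to\scrS^\vee(a)\to0&&\text{on }X_+,\\
&0\to\mcO(a+2)\to\scrS^\vee(a)\to\scrK^\vee(a)\to0&&\text{on }X_-.
\end{aligned}
\end{equation}
On $X_+$ we obtain $\scrK^\vee(-1),\scrK^\vee,\scrK^\vee(1)\in\scrA$. On $X_-$ we obtain $\scrK^\vee(-1),\scrK^\vee\in\scrA$, and that $\scrK^\vee(1)\in\scrA$ if and only if $\mcO(3)\in\scrA$. For $\star=\spadesuit$ this gives (I) on both sides.

Now let $\star=\heartsuit$. An exact sequence of bundles $0\to A\to V^\vee\otimes\mcO\to C\to0$ induces an exact Koszul complex, whose twist by $\mcO(-1)$ is
\begin{equation}\label{eq:Koszul}
0\to\wedge^2A(-1)\to\wedge^2V^\vee\otimes\mcO(-1)\to V^\vee\otimes C(-1)\to\Sym^2C(-1)\to0.
\end{equation}
On $X_+$ take $A=\scrK^\vee$ and $C=\scrS^\vee$. The last three terms lie in $\scrA$, and hence so does the first, which is $\mcO(-2)$. As $\scrK(a)\simeq\scrK^\vee(a+1)$, this gives (II).

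On $X_-$, the symmetric square of \eqref{eq:dual} with $a=0$, twisted by $\mcO(-1)$, yields
\[ 0\to\scrS^\vee(1)\to\Sym^2\scrS^\vee(-1)\to\Sym^2\scrK^\vee(-1)\to0, \]
so $\Sym^2\scrK^\vee(-1)\in\scrA$. Put $\scrQ=(V\otimes\mcO)/\scrK$, which has rank three and determinant $\mcO(-1)$. Take $A=\scrQ^\vee$ and $C=\scrK^\vee$ in \eqref{eq:Koszul}. Again the last three terms lie in $\scrA$, and the first is $\scrQ$. Thus $\scrA$ contains $\scrQ$, hence $\scrK\simeq\scrK^\vee(1)$, and hence $\mcO(3)$. This gives (I).
\end{proof}

\section{Conclusions}\label{sect:conclusions}

The remaining steps are formal. Fix $\star\in\suits$.

\subsection{The window categories}

\begin{defi}
Put $\scrW^\star\coloneqq\thick(\scrT^\star)\subset\mcD(\mcX)$, and let $\res^\star_\pm\colon\scrW^\star\to\mcD(X_\pm)$ be the restriction functors. Put $\Lambda^\star\coloneqq\End_\mcX(\scrT^\star)$. By Lemma~\ref{lem:GIT}(3), restriction identifies this $R$-algebra with $\End_{X_\pm}(\scrT^\star_\pm)$.
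\end{defi}

\begin{thm}\label{thm:window}
Both $\res^\star_+$ and $\res^\star_-$ are $R$-linear exact equivalences.
\end{thm}

\begin{proof}
They are exact, and linear over $R=H^0(\mcX,\mcO)$. Since $W$ is affine and $G$ is reductive, $\Ext^{>0}_\mcX(\scrT^\star,\scrT^\star)=0$. By Theorem~\ref{thm:tilting} and Lemma~\ref{lem:GIT}(3), the map
\[ \Ext^\bullet_\mcX(F,F')\to\Ext^\bullet_{X_\pm}(F|_{X_\pm},F'|_{X_\pm}) \]
is therefore bijective for $F=F'=\scrT^\star$. Bijectivity is preserved by shifts, cones and direct summands in either variable, so $\res^\star_\pm$ is fully faithful.

Idempotents split in the bounded derived category of any abelian category \cite[Corollary~2.10]{BS}, and hence in $\scrW^\star$. The essential image of $\res^\star_\pm$ is thus a thick subcategory. It contains the tilting bundle $\scrT^\star_\pm$, so it is all of $\mcD(X_\pm)$.
\end{proof}

\subsection{The main results}

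\begin{cor}\label{cor:main}
Put $\Phi^\star\coloneqq\res^\star_-\circ(\res^\star_+)^{-1}\colon\mcD(X_+)\to\mcD(X_-)$.
\begin{enumerate}
\item The functor $\Phi^\star$ is an $R$-linear exact equivalence. It satisfies $\Phi^\star(\mcO_{X_+})\simeq\mcO_{X_-}$ and $R(f_+)_*\simeq R(f_-)_*\circ\Phi^\star$.
\item The two functors $\RHom_{X_\pm}(\scrT^\star_\pm,\res^\star_\pm(-))\colon\scrW^\star\to\mcD(\Lambda^\star)$ are isomorphic.
\item The algebra $\Lambda^\star$ is an NCCR of $R$, and $\mcD(X_+)\simeq\mcD(\Lambda^\star)\simeq\mcD(X_-)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:window} shows that $\Phi^\star$ is an $R$-linear exact equivalence. Since $\mcO_\mcX$ is a summand of $\scrT^\star$, we have $\Phi^\star(\mcO_{X_+})\simeq\mcO_{X_-}$. For $F\in\scrW^\star$, restriction gives natural morphisms
\[ \RG(X_+,F|_{X_+})\longleftarrow\RG(\mcX,F)\longrightarrow\RG(X_-,F|_{X_-}) \]
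in the derived category of $R$-modules. They are isomorphisms, by full faithfulness applied to the pair $(\mcO_\mcX,F)$. As $\Spec R$ is affine, the outer terms are the two pushforwards, and (1) follows.

In the same way, both functors in (2) are isomorphic to $\RHom_\mcX(\scrT^\star,-)$. Finally, $f_\pm$ are small projective resolutions, the canonical bundle of $X_+$ is trivial, and $H^{>0}(\mcO_{X_+})=0$. So the normal domain $R$ is Gorenstein and $f_\pm$ are crepant. Now (3) follows from Theorem~\ref{thm:tilting} and Proposition~\ref{prop:NCCR}.
\end{proof}

\begin{rem}
In \cite[Corollary~6.6]{DHKR}, the derived equivalence of the associated, possibly singular, Calabi--Yau threefolds is deduced from these tilting bundles by Kn\"orrer periodicity. That deduction applies unchanged.
\end{rem}

\section{Comparison with known proofs}\label{sect:comparison}

The argument above differs from that of \cite{DHKR} in three places.
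\begin{enumerate}
\item The vanishing over $X_-$ takes five lemmas and thirteen propositions in \cite[\S5.3]{DHKR}. The extension groups are treated one family at a time, several of them through the common blow-up. Here Lemmas~\ref{lem:transfer} and~\ref{lem:Y} treat all of them together.
\item The vanishing over $X_+$ is reduced in \cite[Theorem~5.8]{DHKR} to a finite computation, for which a script is supplied. Here that computation is the table in Proposition~\ref{prop:plus}.
\item Generation is proved in \cite{DHKR} by mutating Kapranov's collection for $X_+$. For $X_-$ it uses finiteness of global dimension and the absence of semiorthogonal decompositions on a crepant resolution. Here both sides reduce to Theorem~\ref{thm:Kuz} through the tautological sequences.
\end{enumerate}
In contrast with \cite{Mor,RZ}, we use no semiorthogonal decomposition of the blow-up and no sequence of mutations, and compatibility with pushforward follows at once from $\mcO_\mcX\in\scrW^\star$. The mutation method has the advantage of applying beyond the local model, which we do not address.

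\begin{rem}
The exceptions in Lemma~\ref{lem:Y}(2) also explain why Kapranov's collection does not give a window, as observed in \cite[Remark~5.29]{DHKR}. Its weights satisfy $2\ge\chi_1\ge\chi_2\ge\chi_3\ge0$. So the corresponding bundle is pretilting on $X_+$ by case (a) in the proof of Proposition~\ref{prop:plus}, and Lemma~\ref{lem:transfer} applies. But $\bS^{(2,-1,-1)}\scrS^\vee$ is a summand of $(\wedge^2\scrS^\vee)^\vee\otimes\Sym^2\scrS^\vee$, and \eqref{eq:PW} gives
\[ H^6(X_-,\bS^{(2,-1,-1)}\scrS^\vee)\simeq H^6(Y,\bS^{(2,-1,-1)}\scrS^\vee)\simeq\C. \]
\end{rem}

\end{document}
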